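# The ρ–Deformation of 𝒩=4 SYM at Finite β and its Gravity Dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the gravity dual of the general Leigh–Strassler deformation of $\mathcal N=4$ SYM for an arbitrarily large real Lunin–Maldacena parameter and to all orders in the cubic coupling, as a series with nonzero radius of convergence. We obtain the whole background from one function on $\mathbb{CP}^2$, which obeys one elliptic equation. We then prove that at every point of the Lunin–Maldacena line the only zero modes of this equation are constants and those of the flavour currents. Near the undeformed point we give the solution explicitly through third order in both couplings.

## 1 Introduction

The AdS/CFT correspondence [1] describes strongly coupled $\mathcal N=4$ SYM at large $N$ by type IIB supergravity on $\mathrm{AdS}_5\times\mathrm S^5$. An exactly marginal coupling of the gauge theory should therefore correspond to a family of $\mathrm{AdS}_5$ solutions. Leigh and Strassler [2] found two such superpotential couplings, $\beta$ and $\rho$. For $\rho=0$ a $U(1)^2$ flavour symmetry survives, and Lunin and Maldacena [3] used it to find the exact dual. Their parameter $\gamma\sim\sqrt\lambda\,\beta$, with $\lambda$ the 't Hooft coupling, can be as large as one likes within supergravity. For $\rho\ne0$ the flavour symmetry is discrete and their method does not apply.

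Work on $\rho\neq0$ has started from the undeformed theory. Aharony, Kol and Yankielowicz [4] solved the field equations at second order and analyzed the obstruction at third order. Kulaxizi [5] associated a noncommutativity matrix to the deformation and used the Seiberg–Witten relations to obtain a background with errors of order $\rho^3$. Nonassociativity prevents that construction from going further. In exceptional generalized geometry the first order deformations were found in [6]. Ashmore, Petrini, Tasker and Waldram [7] then identified the holomorphic data of the finite deformation, and gave a continuity argument, based on the expected openness of stability, for the existence of solutions near the undeformed point. For the related but different problem of constant scalar curvature generalized Kähler metrics, an existence theorem for small Poisson structures appears in [8].

In this note we remove the restriction to small $\gamma$. We encode the couplings in the cubic

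$$W=\gamma\,z_1z_2z_3+\hat\rho\,(z_1^3+z_2^3+z_3^3),\tag{1}$$

write $\Omega=dz_1\wedge dz_2\wedge dz_3$, and prove the following.

> **Main result.** For every $\gamma_*>0$ there is an $\epsilon>0$ such that, whenever $|\mathrm{Re}\,\gamma|\le\gamma_*$, $|\mathrm{Im}\,\gamma|<\epsilon$ and $|\hat\rho|<\epsilon$, type IIB supergravity has a smooth supersymmetric solution on a warped product $\mathrm{AdS}_5\times \mathrm S^5$ whose closed pure spinor is $\Omega+dW$. The solution is real analytic in the couplings, is invariant under $U(1)_R\times\mathbb Z_3\times\mathbb Z_3$, and has fixed five–form flux. For real $\gamma$ and $\hat\rho=0$ it is the Lunin–Maldacena solution.

We use the pure spinor equations of [9, 10], applied to $\mathrm{AdS}_5$ as in [11]. Gabella and Sparks [12] reduced these equations locally to a system for three symplectic forms in four dimensions, and our tensor equation $\Xi=0$ below is a global counterpart of the last equation of their system. We add two ingredients. The first is a reduction to one scalar equation for one globally defined function. The second, which is the main step, is a vanishing theorem for its linearization at every real $\gamma$.

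The paper is organized as follows. Section 2 reviews the deformation and its generalized complex structure. Section 3 derives the scalar equation and the background that it determines. Section 4 finds the zero modes around the Lunin–Maldacena solution. Section 5 completes the proof and gives the third order solution, and section 6 contains a discussion. Two computations are placed in the appendices.

## 2 The Leigh–Strassler Deformation

The superpotential of the deformed theory is

$$\mathcal W\propto\mathrm{Tr}\left[e^{i\beta}\Phi_1\Phi_2\Phi_3-e^{-i\beta}\Phi_1\Phi_3\Phi_2+\rho\,(\Phi_1^3+\Phi_2^3+\Phi_3^3)\right].\tag{2}$$

It is invariant under the $\mathbb Z_3\times\mathbb Z_3$ generated by the cyclic permutation and by $\mathrm{diag}(1,e^{2\pi i/3},e^{-2\pi i/3})$. On commuting fields it reduces to a cubic of the form (1). In supergravity, the one–form part of the closed pure spinor is the differential of the superpotential of a probe D3–brane [13]. As in [7, 14], we therefore specify the deformation by prescribing this pure spinor.

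### 2.1 Supersymmetry and pure spinors

We use the following criterion. Let $\Psi_-$ and $\Psi_+$ be an odd and an even pure spinor on a six–manifold $Y$. Suppose that their generalized complex structures $\mathcal J$ and $\mathcal J_+$ commute and have a definite product. This product determines a metric $g_6$ and a two–form $B$. Define $A$ through the Mukai pairings by $|\langle\Psi_-,\bar\Psi_-\rangle|=e^{2A}|\langle\Psi_+,\bar\Psi_+\rangle|$, and suppose that

$$d\Psi_-=0,\qquad d\,\mathrm{Im}\Psi_+=0,\qquad dd^{\mathcal J}\!\left(e^{-2A}\mathrm{Re}\Psi_+\right)=0.\tag{3}$$

Then $\mathbb R^{1,3}\times Y$ is a supersymmetric solution of type IIB supergravity. Its string frame metric is $e^{2A}dx_{1,3}^2+g_6$, and $H=dB$. The dilaton and the internal RR fluxes are given, up to constant factors, by

$$e^{-2\Phi}\mathrm{vol}_{g_6}\propto e^{-6A}\langle\Psi_-,\bar\Psi_-\rangle,\qquad e^{-B}F\propto d^{\mathcal J}\!\left(e^{-2A}\mathrm{Re}\Psi_+\right).$$

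This is the system (3.1) of [10], with $\Phi_1=\Psi_-$, $\Phi_2=-ie^A\Psi_+$, no sources, and $B$ absorbed into the spinors as in [11]. The remaining field equations follow from it [15].

### 2.2 The generalized complex structure of the deformation

Take $Y=\mathbb C^3\setminus\{0\}$ and

$$\Psi_-=\Omega+dW=e^{\Pi}\Omega,\qquad \Pi=-\tfrac12\epsilon^{ijk}\,\partial_kW\,\iota_{\partial_i}\iota_{\partial_j}+\text{c.c.}\tag{4}$$

This is the deformation of flat space by a holomorphic Poisson bivector [16, 17]. The eigenbundles of $\mathcal J$ on forms are $\mathcal U^j=e^\Pi\bigoplus_{p-p'=j}\Lambda^{p,p'}$. Since $\Psi_-$ is closed, $d=\partial_{\mathcal J}+\bar\partial_{\mathcal J}$, where the two terms raise and lower $j$ by one, and $d^{\mathcal J}=i(\bar\partial_{\mathcal J}-\partial_{\mathcal J})$. In particular $dd^{\mathcal J}$ preserves $\mathcal U^0$, and $d^{\mathcal J}$ annihilates closed forms in $\mathcal U^0$.

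For a real function $h$, splitting $dh\wedge$ into its raising and lowering parts gives

$$V_h\equiv[d^{\mathcal J},h]=d^ch\wedge+\,\iota_{X_h},\qquad X_h=2i\,\epsilon^{ijk}\,\partial_jh\,\partial_kW\,\partial_i+\text{c.c.},\tag{5}$$

with $d^c=i(\bar\partial-\partial)$. The vector field $X_h$ preserves the Euclidean volume form $\mathrm{vol}_0$, and $X_h(h')=-X_{h'}(h)$. For a closed form $Q\in\mathcal U^0$,

$$d^{\mathcal J}(hQ)=V_hQ,\qquad dd^{\mathcal J}(hQ)=L_hQ,\qquad L_h\equiv dd^ch\wedge+\,\mathcal L_{X_h}.\tag{6}$$

Thus $L_h$ maps closed forms in $\mathcal U^0$ to closed forms in $\mathcal U^0$. The constant $1$ is such a form for every $W$. So is the Fubini–Study form

$$\omega=\tfrac12L_{k_0}1=i\partial\bar\partial k_0,\qquad k_0=\log|z| ,$$

which is normalized by $\mathrm{Ric}=6\,\omega$.

Let $D$ generate dilatations of $Y$ and let $\xi$ generate the common phase rotation, which is the R–symmetry. We identify forms on $\mathbb{CP}^2$ with their pull–backs to $Y$. The operator $\Pi$ acts on these forms. So does $L_h$, if $h$ is a multiple of $k_0$ plus a function on $\mathbb{CP}^2$. On even forms on $\mathbb{CP}^2$ the Mukai pairing is

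$$\langle Q,Q'\rangle=Q_2\wedge Q'_2-Q_0\,Q'_4-Q_4\,Q'_0 .\tag{7}$$

It is invariant under exponentials of two–forms and of bivectors. On real $(p,p)$–forms, and hence on real forms in $\mathcal U^0$, it has signature $(2,4)$.

## 3 The gravity dual from one function on $\mathbb{CP}^2$

### 3.1 The scalar equation

Let $f$ be a real function on $\mathbb{CP}^2$ and set $u=f-\frac12k_0$. We define a closed form in $\mathcal U^0$ by

$$\alpha=1+\tfrac12L_u\omega=e^b\left(1-\tfrac12v\right),\qquad b=\tfrac12\mathcal L_{X_u}\omega,\qquad v=\omega^2-dd^cf\wedge\omega+b^2.\tag{8}$$

Note that $v=\langle\alpha,\alpha\rangle$. Assuming $v>0$, we introduce a radial coordinate $r=e^k$ by

$$k=k_0+\varphi,\qquad e^{-6\varphi}=v/\omega^2,\qquad\text{so that}\qquad r^6\,dk\wedge d^ck\wedge v=2\,\mathrm{vol}_0.\tag{9}$$

Write $X=X_k$ and $\Lambda=\frac12L_k$. By (9), $v=2e^{-6k}\iota_\xi\iota_D\mathrm{vol}_0$, and therefore

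$$\mathcal L_{X_h}v=6X(h)\,v,\qquad\mathcal L_Xv=0.\tag{10}$$

Using $e^{-b}L_he^b=(dd^ch+\mathcal L_{X_h}b)\wedge+\,\mathcal L_{X_h}$, we obtain a second closed form in $\mathcal U^0$:

$$\chi\equiv\Lambda\alpha=e^b\,\varpi,\qquad\varpi=\tfrac12\left(dd^ck+\mathcal L_Xb\right),\qquad m\equiv\frac{\varpi^2}{v}=\frac{\langle\chi,\chi\rangle}{\langle\alpha,\alpha\rangle}.\tag{11}$$

We assume $m>0$ as well. Clearly $\langle\alpha,\chi\rangle=0$. The same rule gives

$$e^{-b}L_m\alpha=dd^cm+\mathcal L_{X_m}b-3X(m)\,v,\qquad 4e^{-b}\Lambda^2\chi=\mathcal L_X^2\varpi+3X(m)\,v.$$

The four–forms cancel in the sum, leaving

$$L_m\alpha+4\Lambda^3\alpha=e^b\,\Xi,\qquad\Xi=dd^cm+\mathcal L_{X_m}b+\mathcal L_X^2\varpi.\tag{12}$$

The equation that we will solve is

$$\mathcal E(f;W)\equiv\frac{\Xi\wedge\varpi}{\omega^2}=0.\tag{13}$$

It is of sixth order in $f$. Since $\Xi$ is exact and $\varpi$ is closed, $\mathcal E$ always has zero average on $\mathbb{CP}^2$.

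Equation (13) implies the tensor equation $\Xi=0$. Indeed, $e^b\Xi$ lies in $\mathcal U^0$ and is orthogonal to $\alpha$, and (13) says that it is orthogonal to $\chi$. The forms $\alpha$ and $\chi$ span a positive plane in a space of signature $(2,4)$. Hence $\Xi\wedge\Xi\le0$, with equality only where $\Xi=0$. But $\int\Xi\wedge\Xi=0$, because $\Xi$ is exact.

### 3.2 The ten–dimensional background

Let $\Gamma=dk\wedge V_k$ and define

$$\Psi_+=r^2\left(1+im^{-1/2}\,\Gamma\right)\left(m^{1/2}\alpha+i\chi\right).\tag{14}$$

By (8) and (11), the last factor equals $m^{1/2}\exp(b+im^{-1/2}\varpi)$. With $\eta=d^ck+\iota_Xb$ we then have

$$\Psi_+=r^2m^{1/2}\exp\left[\,b-m^{-1}dk\wedge\iota_X\varpi+im^{-1/2}\left(\varpi+dk\wedge\eta\right)\right].\tag{15}$$

So $\Psi_+$ is pure. By (9) its Mukai pairing has modulus $8r^{-2}m^{1/2}\mathrm{vol}_0$, while that of $\Psi_-$ has modulus $8\,\mathrm{vol}_0$. Hence $e^{2A}=r^2m^{-1/2}$.

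For a closed $Q\in\mathcal U^0$ and any function $G(k)$, equation (6) gives $dd^{\mathcal J}(GQ)=G''\,\Gamma Q+2G'\Lambda Q$. We apply this with $G=e^{2k}$ and with $G=k^2/2$:

$$\begin{aligned}\mathrm{Im}\Psi_+&=r^2(\chi+\Gamma\alpha)=\tfrac14dd^{\mathcal J}(r^2\alpha),\\ e^{-2A}\mathrm{Re}\Psi_+&=m\alpha-\Gamma\chi=m\alpha+2k\Lambda\chi-\tfrac12dd^{\mathcal J}(k^2\chi).\end{aligned}\tag{16}$$

Both lie in $\mathcal U^0$, so $\mathcal J$ and $\mathcal J_+$ commute. The first line is closed. The second line gives

$$d^{\mathcal J}\!\left(e^{-2A}\mathrm{Re}\Psi_+\right)=V_m\alpha+2V_k\Lambda\chi,\qquad dd^{\mathcal J}\!\left(e^{-2A}\mathrm{Re}\Psi_+\right)=e^b\,\Xi.\tag{17}$$

Thus every solution of (13) with $v>0$, $m>0$ and $\mathcal J\mathcal J_+$ definite satisfies the criterion of section 2.1.

This background has an $\mathrm{AdS}_5$ factor. The vector $D+i\xi$ annihilates $\Psi_-$, and by (15) $\xi+im^{-1/2}dk$ annihilates $\Psi_+$. The generalized metric $\pm\mathcal J\mathcal J_+$ therefore exchanges $D$ and $m^{-1/2}dk$, the sign being fixed by positivity. In terms of $g_6$ and $B$ this means

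$$g_6(D,\cdot)=m^{-1/2}dk,\qquad\iota_DB=0.$$

Both spinors are homogeneous under $D$, so $g_6$, $B$ and $\Phi$ are invariant under it. Consequently

$$ds^2=m^{-1/2}\left(r^2dx_{1,3}^2+\frac{dr^2}{r^2}\right)+ds^2_{\mathrm S^5},\tag{18}$$

where $ds^2_{\mathrm S^5}$ is a smooth metric on the sphere $r=1$. The flux in (17) is also invariant under $D$ and annihilated by $\iota_D$. All the fields therefore respect $SO(4,2)$. They are invariant under $\xi$, which fixes $\Psi_+$ and changes $\Psi_-$ by a phase.

Finally, the five–form part of the flux in (17) is $2d^ck\wedge(\Lambda^2\alpha)_4$. On the cohomology of $\mathbb{CP}^2$ the operator $\Lambda$ acts as $\omega\wedge$. The flux through $\mathrm S^5$ is thus $4\pi\int\omega^2=4\pi^3$, independently of $f$ and $W$.

## 4 Fluctuations around the Lunin–Maldacena solution

In this section $\gamma$ is real and $\hat\rho=0$. We show that $f=0$ solves (13) and compute the linearization. We then prove that its kernel consists only of constants and Killing potentials.

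### 4.1 The noncommutative frame

Let $\theta_j=\arg z_j$, $K_1=\partial_{\theta_1}-\partial_{\theta_2}$, $K_2=\partial_{\theta_2}-\partial_{\theta_3}$, and $\Theta=\gamma\,\iota_{K_1}\iota_{K_2}$. This is the noncommutativity bivector of the $\beta$–deformation. One has $e^\Theta\Omega=\Omega+dW$, so after conjugation by $e^\Theta$ the bundle $\mathcal U^0$ consists of the $(p,p)$–forms. We work in this frame for the rest of the section.

On forms of charge $n=(n_1,n_2)$, meaning $\mathcal L_{K_j}=in_j$, the differential becomes

$$e^{-\Theta}d\,e^\Theta=d+\iota_t,\qquad t=i\gamma\,(n_1K_2-n_2K_1).\tag{19}$$

Here $\mathcal L_t=0$, so this is the equivariant differential of [18]. It splits into $\partial_t=\partial+\iota_{t^{0,1}}$ and $\bar\partial_t=\bar\partial+\iota_{t^{1,0}}$, and we write

$$\mathcal D\equiv\tfrac12dd^{\mathcal J}=i\,\partial_t\bar\partial_t .$$

On closed $(p,p)$–forms of charge $n$, the operator $\frac12L_{k_0}$ is multiplication by

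$$\omega_t=\mathcal Dk_0=\omega+iq,\qquad q=\frac\gamma2\,\frac{n_1(|z_2|^2-|z_3|^2)-n_2(|z_1|^2-|z_2|^2)}{|z|^2}.\tag{20}$$

Both $\partial_t$ and $\bar\partial_t$ annihilate $\omega_t$. Write $\omega=ig_{a\bar b}\,dw^a\wedge d\bar w^b$ in local coordinates and $\Box=g^{a\bar b}\partial_a\partial_{\bar b}$. The real function $q$ is a Killing potential:

$$\Box q=-6q,\qquad\nabla_{\bar a}\partial_{\bar b}q=0,\qquad t=q^{\bar b}\partial_{\bar b}-q^a\partial_a,$$

where $q^{\bar b}=g^{a\bar b}\partial_aq$ and $q^a$ is its conjugate. We will use

$$N=q^{\bar b}\partial_{\bar b},\qquad U=Nq=|\bar\partial q|^2,\qquad P=-\Box+U.$$

On functions annihilated by $t$ one also has $N=q^a\partial_a$.

Neutral forms have $t=0$, and $e^{-\Theta}$ fixes $1$ and $\omega$. For $f=0$ we therefore find in this frame

$$\alpha=\alpha_0\equiv1-\tfrac12\omega^2,\qquad k=k_0,\qquad\chi=\omega,\qquad m=1,\qquad\Lambda^3\alpha=0.$$

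So $\Xi=0$, and $\Psi_\pm$ are the transforms by $e^\Theta$ of the pure spinors of $\mathrm{AdS}_5\times\mathrm S^5$. This is the Lunin–Maldacena solution [14]. Its generalized metric is an $O(6,6)$ rotation of the undeformed one, and is therefore definite.

### 4.2 The linearized equation

For a function $h$ of charge $n$, using $\iota_{t^{1,0}}\omega=-i\bar\partial q$ and $\iota_{t^{0,1}}\omega=-i\partial q$, we have

$$\begin{aligned}\mathcal Dh&=i\partial\bar\partial h+iNh,\\ \mathcal D(h\omega)&=Uh+\left[\,i(Nh)\,\omega+\partial q\wedge\bar\partial h+\partial h\wedge\bar\partial q+h\,\partial\bar\partial q\,\right]+\tfrac12(\Box h)\,\omega^2,\\ \mathcal D(h\omega^2)&=2Uh\,\omega-2ih\,\partial q\wedge\bar\partial q+(\text{a four–form}).\end{aligned}\tag{21}$$

With the notation $(Q,Q')=\langle Q,Q'\rangle/\omega^2$, it follows that

$$\begin{aligned}(\alpha_0,\mathcal D(h\omega))&=\tfrac12Ph,&\qquad(\omega,\mathcal D(h\alpha_0))&=-\tfrac12Ph,\\(\omega,\mathcal D(h\omega))&=3iq\,h,&(\omega,\mathcal D(h\omega^2))&=Uh.\end{aligned}\tag{22}$$

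Now let $f$ be an infinitesimal complex function of charge $n$, and let $\varphi$ and $M$ be the first order variations of $k$ and $m$. Then

$$\delta\alpha=\mathcal D(f\omega),\qquad\delta\chi=\mathcal D\left(f\,\omega_t\,\omega+\varphi\,\alpha_0\right).$$

Equations (9) and (11) give $-6\varphi=2(\alpha_0,\delta\alpha)$ and $M=2(\omega,\delta\chi)+6\varphi$. That is,

$$Pf=-6\varphi,\qquad M=(6-P)\varphi+(2U-6q^2)f.\tag{23}$$

Varying each factor of $\Lambda^3\alpha$ in turn,

$$\delta(\Lambda^3\alpha)=\mathcal D\left[f\,\omega_t^3\,\omega+\varphi\left(\omega_t^2\alpha_0+\omega_t\,\omega+\omega^2\right)\right].$$

Also $\delta(L_m\alpha)=2\mathcal D(M\alpha_0)$. The variation of the left side of (12) is thus $2\mathcal D\Upsilon$, where

$$\Upsilon=(M-2q^2\varphi)\,\alpha_0+2iq\,(3\varphi-q^2f)\,\omega+6(\varphi-q^2f)\,\omega^2.\tag{24}$$

Since (12) vanishes on the background, $\delta\mathcal E=2(\omega,\mathcal D\Upsilon)\equiv-\mathcal Hf$. By (22),

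$$\mathcal Hf=P(M-2q^2\varphi)+12q^2(3\varphi-q^2f)-12U(\varphi-q^2f).\tag{25}$$

Eliminating $\varphi$ and $M$, we obtain

$$6\mathcal H=P^3-6P^2+2Pq^2P+\{P,\,12U-36q^2\}+72q^2(U-q^2).\tag{26}$$

To act on all charges at once we replace $n_j$ by $-iK_j$. Then $q$ and $U$ become differential operators of orders one and two. The operator $\mathcal H$ is formally self–adjoint, and its sixth order part is $\frac16(P^3+2Pq^2P)$. The symbol of $P$ is positive and that of $q$ is real, so $\mathcal H$ is elliptic for every real $\gamma$.

### 4.3 The zero modes

Since $\mathcal H$ commutes with $K_1$ and $K_2$, we may study one charge at a time. If $\gamma=0$ or $n=0$, then $q=0$ and $6\mathcal H=P^2(P-6)$ with $P=-\Box$. The zero modes are then constants and first eigenfunctions of $\Box$, that is, Killing potentials of $SU(3)$.

We now prove that **for $\gamma\ne0$ and $n\neq0$ there are no zero modes.** Positivity is not evident from (26), where $-72q^4$ is large at large $\gamma$ or $n$. We will instead derive a lower and an upper bound on $\|M\|$, both independent of $\gamma$ and $n$, and find that they conflict. From here to the end of the section, $\langle\cdot,\cdot\rangle$ denotes the Hermitian $L^2$ product on $\mathbb{CP}^2$.

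Introduce the $(0,1)$–forms

$$\mathfrak a=\bar\partial\varphi+\bar\partial f+qf\,\bar\partial q,\qquad\mathfrak b=\varphi\,\bar\partial q+q\,\bar\partial f.\tag{27}$$

For a $(0,1)$–form $\psi$ write $\mathrm{div}\,\psi=g^{a\bar b}\nabla_a\psi_{\bar b}$ and $q\cdot\psi=q^{\bar b}\psi_{\bar b}$. From $\Box f=Uf+6\varphi$ and (23) we find

$$\mathrm{div}\,\mathfrak a-q\cdot\mathfrak b=M,\qquad\mathrm{div}\,\mathfrak b-q\cdot\mathfrak a=0.\tag{28}$$

In (25), substitute $P(q^2\varphi)=q^2P\varphi-4qN\varphi+(12q^2-2U)\varphi$ and eliminate $P\varphi$ with (23). The result is

$$\mathcal Hf=(P+2q^2)M+8\,q\cdot(q\,\mathfrak a-\mathfrak b).\tag{29}$$

We also need a Bochner identity, which is proved in appendix A. For $\varepsilon=\pm1$ let $A_\varepsilon=\bar\partial+\varepsilon\,\bar\partial q\wedge$. Every $t$–invariant $(0,1)$–form $\psi$ satisfies

$$\|A_\varepsilon\psi\|^2+\|A_\varepsilon^\dagger\psi\|^2=\|(\bar\nabla-\varepsilon\,\bar\partial q)\psi\|^2+\int(6+12\varepsilon q)\,|\psi|^2,\tag{30}$$

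where $A_\varepsilon^\dagger\psi=-\mathrm{div}\,\psi+\varepsilon\,q\cdot\psi$.

*The lower bound.* First apply (30) to $\psi=A_\varepsilon f$. Here $A_\varepsilon\psi=0$ and $A_\varepsilon^\dagger\psi=6(\varepsilon qf-\varphi)$. The tensor on the right side of (30) is

$$S_{\bar a\bar b}=\nabla_{\bar a}\partial_{\bar b}f-f\,\partial_{\bar a}q\,\partial_{\bar b}q+\varepsilon\left(\partial_{\bar a}f\,\partial_{\bar b}q-\partial_{\bar a}q\,\partial_{\bar b}f\right).$$

Its squared norm $T=\|S\|^2$ does not depend on $\varepsilon$. We average over $\varepsilon$ and use $2\,\mathrm{Re}\int q\bar fNf=\int(6q^2-U)|f|^2$. This gives the equalities in

$$T=\left\langle f,(P^2-6P+12U-36q^2)f\right\rangle=6\langle f,M\rangle\ \ge\ 2\,\|\bar\partial q\wedge\bar\partial f\|^2,\tag{31}$$

and the inequality comes from keeping only the antisymmetric part of $S$.

Next apply (30) to $\psi=\mathfrak a+\varepsilon\mathfrak b$, which can be written as $A_\varepsilon(\varphi+\varepsilon qf)+A_{-\varepsilon}f$. Then $A_\varepsilon\psi=2\varepsilon\,\bar\partial q\wedge\bar\partial f$, and $A_\varepsilon^\dagger\psi=-M$ by (28). Dropping the square on the right side of (30), averaging over $\varepsilon$ and using (31), we get

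$$\|M\|^2+2T\ \ge\ 6\|\mathfrak a\|^2+6\|\mathfrak b\|^2+24\,\mathrm{Re}\langle\mathfrak a,q\mathfrak b\rangle.\tag{32}$$

The last term can be evaluated from the equation of motion. By (29),

$$\langle f,\mathcal Hf\rangle=\langle2q^2f-6\varphi,M\rangle+8\langle f\,\bar\partial q,\,q\mathfrak a-\mathfrak b\rangle .$$

By (28), any functions $h$ and $h'$ satisfy

$$\langle h,M\rangle=-\langle\bar\partial h,\mathfrak a\rangle-\langle h\,\bar\partial q,\mathfrak b\rangle,\qquad0=\langle\bar\partial h',\mathfrak b\rangle+\langle h'\,\bar\partial q,\mathfrak a\rangle.$$

We use these with $h=2q^2f-6\varphi-6f$ and $h'=2q(f-\varphi)$. The forms multiplying $\mathfrak a$ and $\mathfrak b$ then add up to $6\mathfrak a-2q\mathfrak b$ and $4\mathfrak b-2q\mathfrak a$ respectively. Hence

$$\langle f,\mathcal Hf\rangle=T+6\|\mathfrak a\|^2+4\|\mathfrak b\|^2-4\,\mathrm{Re}\langle\mathfrak a,q\mathfrak b\rangle.\tag{33}$$

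For a zero mode, (32) and (33) combine into

$$\|M\|^2\ \ge\ 42\|\mathfrak a\|^2+30\|\mathfrak b\|^2+4T.\tag{34}$$

*The upper bound.* Functions of nonzero charge have zero average, so $-\Box\ge6$ on them. Thus $R=P+2q^2$ is invertible on this sector, and we set $y=R^{-1}M$. For a zero mode, (29) gives

$$\|M\|^2=\langle y,RM\rangle=8\left\langle y,\,q\cdot(\mathfrak b-q\mathfrak a)\right\rangle\le8\,\|q\sqrt U\,y\|\,\|\mathfrak a\|+8\,\|\sqrt U\,y\|\,\|\mathfrak b\|.$$

Since $\langle y,Ry\rangle\ge6\|y\|^2+\|\sqrt Uy\|^2$, we have

$$\|\sqrt Uy\|^2\le\|y\|\,\|M\|-6\|y\|^2\le\tfrac1{24}\|M\|^2.$$

An integration by parts gives

$$\mathrm{Re}\langle q^2y,Ry\rangle=\|\bar\partial(qy)\|^2-\|\sqrt Uy\|^2+\|q\sqrt Uy\|^2+2\|q^2y\|^2,$$

and therefore

$$\|q\sqrt Uy\|^2\le\|q^2y\|\,\|M\|-2\|q^2y\|^2+\tfrac1{24}\|M\|^2\le\tfrac16\|M\|^2.$$

It follows that $\|M\|\le8\|\mathfrak a\|/\sqrt6+8\|\mathfrak b\|/\sqrt{24}$, and so

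$$\|M\|^2\ \le\ \tfrac{64}3\|\mathfrak a\|^2+\tfrac{16}3\|\mathfrak b\|^2.\tag{35}$$

*Conclusion.* Since $T\geq0$, the bounds (34) and (35) force $\mathfrak a=\mathfrak b=0$. In particular $q\,\bar\partial f=-\varphi\,\bar\partial q$.

For fixed $q$ the operator (26) has real coefficients. So $\bar f$ is also a $t$–invariant zero mode of nonzero charge, and the same argument applies to it. Together the two statements give $q\,df=-\varphi\,dq$. Contracting with $K_j$ yields $n_j\,qf=0$. By (20), $q$ is nonzero on a dense set, and hence $f=0$. This proves the claim.

For $\gamma\ne0$, the kernel of $\mathcal H$ is therefore spanned by the three functions $|z_j|^2/|z|^2$. Apart from the constant, which drops out of (8), these are the Killing potentials of the $U(1)^2$ flavour symmetry. This agrees with the field theory argument of [19], according to which only conserved currents can obstruct a marginal deformation.

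## 5 The deformed geometry

### 5.1 All orders in $\hat\rho$ at finite $\gamma$

Let $\mathcal B^j$ be the space of real, $\mathbb Z_3\times\mathbb Z_3$–invariant functions on $\mathbb{CP}^2$ with zero average and of Hölder class $C^{j,1/2}$. The discrete group lies in $SU(3)$ and preserves $W$. By section 3.1, $\mathcal E$ is then a real analytic map from an open subset of $\mathcal B^6\times\mathbb C^2$ to $\mathcal B^0$. It vanishes at $f=0$, $\hat\rho=0$ for every real $\gamma$, and its derivative in $f$ at these points is $-\mathcal H$.

The nonconstant zero modes found in section 4.3 correspond to traceless Hermitian $3\times3$ matrices. The generators of $\mathbb Z_3\times\mathbb Z_3$ act irreducibly on $\mathbb C^3$, so none of these modes is invariant. Thus $\mathcal H$ is injective on $\mathcal B^6$ for every real $\gamma$. Being elliptic and self–adjoint, it is an isomorphism $\mathcal B^6\to\mathcal B^0$. Its inverse is continuous in $\gamma$, and hence bounded on $|\gamma|\le\gamma_*$.

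The analytic implicit function theorem now provides an $\epsilon>0$ and a unique small solution $f(\gamma,\hat\rho)$ of (13) on the region stated in the introduction. This solution is real analytic in the couplings, and it vanishes for real $\gamma$ and $\hat\rho=0$.

Ellipticity, the inequalities $v>0$ and $m>0$, and the definiteness of the generalized metric are open conditions. They all hold on the Lunin–Maldacena line, so they persist if $\epsilon$ is small enough. Elliptic regularity then makes $f$ smooth, and section 3.2 turns it into the required background. This proves the main result.

In particular, at every fixed real $\gamma$ the expansion in $\hat\rho$ and its conjugate is unobstructed and has a nonzero radius of convergence.

The deformation cannot be undone by a diffeomorphism or a $B$–transformation of the pure spinors. If $\hat\rho\ne0$ and $\gamma^3\neq-27\hat\rho^3$, the one–form part $dW$ of $\Psi_-$ has no zeros on $Y$. For the Lunin–Maldacena solution it vanishes along three complex lines, which form the moduli space of a probe D3–brane.

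### 5.2 The solution through third order

Near $\gamma=\hat\rho=0$ the solution can be made explicit. Under $W\to-W$ at fixed $f$, the objects $X_h$ and $b$ change sign, while $v$, $k$, $\varpi$, $m$ and $\Xi$ do not. By uniqueness, $f$ is even in $W$. Its second order term therefore determines every field through third order.

Let $X_0=X_{k_0}$. This vector field preserves $\omega^2$, so we may define

$$s\equiv\frac{\omega\wedge\mathcal L_{X_0}^2\omega}{\omega^2}=-\frac{(\mathcal L_{X_0}\omega)^2}{\omega^2}.$$

The computation in appendix B gives

$$s=\left(36|\hat\rho|^2-4(\mathrm{Im}\,\gamma)^2\right)\mathcal Y+24\,\mathrm{Re}\left[\left(3\bar{\hat\rho}^{\,2}-\hat\rho\gamma-2\hat\rho\bar\gamma\right)\mathcal Z\right],\tag{36}$$

where

$$\mathcal Y=\frac{2\sum_{i<j}|z_i|^2|z_j|^2-\sum_i|z_i|^4}{|z|^4},\qquad\mathcal Z=\frac{z_1^2\bar z_2\bar z_3+z_2^2\bar z_3\bar z_1+z_3^2\bar z_1\bar z_2}{|z|^4}.$$

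Both numerators are harmonic quartics, so $\Box s=-16s$.

At leading order $b=-\frac14\mathcal L_{X_0}\omega$. At second order, equations (9), (11) and (13) read

$$\varphi=\tfrac16\Box f+\tfrac1{96}s,\qquad m=1+(\Box+6)\varphi-\tfrac14s,\qquad\Box m+s=0.$$

Their solution is

$$f=\frac s{64}+\mathcal O(W^4),\qquad\varphi=-\frac s{32}+\mathcal O(W^4),\qquad m=1+\frac s{16}+\mathcal O(W^4).\tag{37}$$

Substituting into (8), (15) and (17) gives the pure spinors and the fluxes with errors of fourth order.

There are two checks. For real $\gamma$ and $\hat\rho=0$ we have $s=0$, as section 4.1 requires. For $\hat\rho=0$ and $\gamma=i\sigma$, the warp factor $m^{-1/2}$ is proportional to

$$1+\tfrac12\sigma^2\sum_{i<j}\frac{|z_i|^2|z_j|^2}{|z|^4}$$

at this order. This agrees with the exact complex $\beta$ solution of [3].

For $\gamma=0$ and $\hat\rho\ne0$, the string frame warp factor is not constant at order $\hat\rho^2$. The supersymmetric solution found here therefore lies outside the unwarped ansatz of [5].

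## 6 Discussion

We have shown that the cubic Leigh–Strassler coupling can be turned on exactly at every point of the Lunin–Maldacena line, however far that point is from $\mathrm{AdS}_5\times\mathrm S^5$. The noncommutativity matrix of the $\beta$–deformation supplies the frame in which the fluctuations can be controlled. The cubic coupling enters only through the holomorphic bivector (4), which satisfies the Jacobi identity, so the nonassociativity met in [5] plays no role.

Two symmetries enlarge the family. The complex $\beta$ solutions of [3] are $SL(2,\mathbb R)$ images of the real ones, and the same transformations applied to our solutions give an exact deformation of each of them. In addition, the unitary field redefinitions discussed in [5, 20] map $z_1z_2z_3$ to the other three totally reducible cubics of the form (1). They give solutions near those lines as well.

Several questions remain open. Our argument gives no value for $\epsilon$, which may shrink as $\gamma_*$ grows, and it does not cover the whole coupling space. That would require a priori estimates for (13). We have not found $f$ in closed form, nor have we treated the deformed flat space geometry of [5]. Finally, we have worked in classical supergravity and have identified the couplings through the probe superpotential, without deriving an exact map from $(\gamma,\hat\rho)$ to $(\beta,\rho)$.

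## A The Bochner identity

It suffices to prove (30) for $\varepsilon=1$, since the other sign follows from $q\to-q$. Two–forms are normed by summing over $a<b$, and general tensors by summing over all indices. Put $\psi^a=g^{a\bar b}\psi_{\bar b}$ and $q''(\psi)=\partial_a\partial_{\bar b}q\;\psi^a\,\overline{\psi^b}$.

The standard Bochner–Kodaira formula with weight $e^{-2q}$, applied to $e^q\psi$ on a manifold with $\mathrm{Ric}=6\,\omega$, reads

$$\|A_+\psi\|^2+\|A_+^\dagger\psi\|^2=\|(\bar\nabla+\bar\partial q)\psi\|^2+6\|\psi\|^2+2\int q''(\psi).\tag{38}$$

The condition $\mathcal L_t\psi=0$ says that

$$q^a\nabla_a\psi_{\bar b}=q^{\bar a}\nabla_{\bar a}\psi_{\bar b}+\psi^a\,\partial_a\partial_{\bar b}q .$$

Hence, pointwise, $N|\psi|^2=2\,\mathrm{Re}\,(\bar\psi\cdot q^{\bar a}\nabla_{\bar a}\psi)+q''(\psi)$. Integrating and using $\Box q=-6q$, we obtain

$$\|(\bar\nabla+\bar\partial q)\psi\|^2-\|(\bar\nabla-\bar\partial q)\psi\|^2=4\,\mathrm{Re}\int\bar\psi\cdot q^{\bar a}\nabla_{\bar a}\psi=12\int q|\psi|^2-2\int q''(\psi).$$

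Substituting this into (38) cancels the Hessian of $q$ and gives (30).

## B The second order source

By (5), $\mathcal L_{X_0}\omega=d\zeta+d\bar\zeta$, where

$$\zeta=-\frac{\epsilon^{ijk}\,\bar z_j\,\partial_kW\,d\bar z_i}{2|z|^4}.$$

By $SU(3)$ covariance it is enough to compute at $z=(1,0,0)$, for a general cubic $W$. Use the affine coordinates $(z_2,z_3)$, and let subscripts on $W$ denote derivatives. At this point

$$\bar\partial\zeta=3W\,d\bar z_2\wedge d\bar z_3,\qquad\partial\zeta=\tfrac12\sum_{a=2,3}dz_a\wedge\left(W_{3a}\,d\bar z_2-W_{2a}\,d\bar z_3\right).$$

Squaring $d\zeta+d\bar\zeta$ gives

$$s=2\,\mathrm{Re}\left(W_{22}W_{33}-W_{23}^2\right)+\sum_{a,a'=2,3}|W_{aa'}|^2-36|W|^2.$$

Euler's relations at this point are $W_1=3W$, $W_{11}=6W$ and $W_{1a}=2W_a$. They put the result in the covariant form

$$s=\frac{2\,\mathrm{Re}\left(C^{ij}\bar z_i\bar z_j\right)}{|z|^4}+\frac{\sum_{i,j}|W_{ij}|^2}{|z|^2}-\frac{8\sum_i|W_i|^2}{|z|^4},\tag{39}$$

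where $C^{ij}$ is the cofactor matrix of $W_{ij}$. For the cubic (1), on $|z|=1$,

$$\begin{aligned}C^{ij}\bar z_i\bar z_j&=36\hat\rho^2\bar{\mathcal Z}+\gamma^2\mathcal Y-12\hat\rho\gamma\,\mathcal Z,\\ \textstyle\sum_{i,j}|W_{ij}|^2&=36|\hat\rho|^2+2|\gamma|^2,\\ \textstyle\sum_i|W_i|^2&=\tfrac92|\hat\rho|^2(1-\mathcal Y)+\tfrac14|\gamma|^2(1+\mathcal Y)+6\,\mathrm{Re}(\hat\rho\bar\gamma\,\mathcal Z).\end{aligned}$$

Inserting these into (39) gives (36).
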